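\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pinv}{\partial_Z^{-1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[On the blowup profile for the hydrostatic Boussinesq system]{On the Blowup Profile for the Hydrostatic Boussinesq System: a Lagrangian Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inviscid primitive equations are a basic model of large-scale geophysical flow. Ibrahim, Lin, Qian and Titi showed that the stable blowup of their trace on an axis of symmetry persists when the temperature varies, with or without vertical diffusivity. This paper gives a short proof of both of their theorems, treating the two cases together. Along characteristics, the velocity equation becomes a second-order ordinary differential equation for the Jacobian, forced by the temperature. One explicit barrier shows that the force is integrable in time, and the profile follows by integration. The proof also gives an explicit set of admissible data and sharper remainder estimates.
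\end{abstract}

\maketitle

\section{Introduction}

The primitive equations describe the ocean and the atmosphere on scales whose horizontal extent is much greater than the depth. They replace the vertical momentum equation by the hydrostatic balance, an approximation justified in \cite{AG,LT}. Their mathematical study began with Lions, Temam and Wang \cite{LTW}, and Cao and Titi \cite{CT} proved that strong solutions of the viscous system are global. The inviscid system is ill-posed in Sobolev spaces \cite{Ren,HN}. It is locally well-posed for analytic data \cite{KTVZ}, and its solutions can blow up in finite time \cite{CINT,Wong,ILT}.

In two dimensions and without rotation, the inviscid system with temperature is
\begin{equation}\label{PE}
\begin{cases}
u_t+uu_X+wu_Z+p_X=0,\qquad p_Z+\theta=0,\qquad u_X+w_Z=0,\\
\theta_t+u\theta_X+w\theta_Z-\sigma\theta_{ZZ}=0,
\end{cases}
\end{equation}
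where $0\le Z\le1$ and $\sigma\in\{0,1\}$ is the vertical diffusivity. Write $\pinv f=\int_0^Zf$. Under the symmetry assumptions recalled in Section \ref{sec:local}, the traces $a=-u_X|_{X=0}$ and $c=\theta_{XX}|_{X=0}$ solve
\begin{subequations}\label{system}
\begin{align}
&a_t-a^2+(\pinv a)a_Z+\pinv c+\int_0^1(2a^2-\pinv c)\,dZ=0,\label{eq:a}\\
&c_t-2ac+(\pinv a)c_Z-\sigma c_{ZZ}=0,\label{eq:c}\\
&\int_0^1a(t,Z)\,dZ=0,\qquad \sigma c(t,0)=\sigma c(t,1)=0.\label{eq:bc}
\end{align}
\end{subequations}

For $c=0$ this is the inviscid Proudman--Johnson equation, whose blowup goes back to Childress, Ierley, Spiegel and Young \cite{CISY}. Collot, Ibrahim and Lin \cite{CIL} proved that it has a stable blowup with profile $\phi(z)=e^{-z}$ on the spatial scale $|\log(T-t)|^{-1}$, and Collot, Ibrahim and Qian \cite{CIQ} computed the next terms of the expansion. Ibrahim, Lin, Qian and Titi \cite{ILQT} extended the result of \cite{CIL} to $c\neq0$, for both values of $\sigma$. Their proof works in modulated self-similar variables. It combines weighted energy estimates near the origin with a maximum principle away from it, and for $\sigma=1$ it adds a family of weighted $L^{2\eta}$ estimates based on Hardy's inequality.

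We give an elementary proof of the two theorems of \cite{ILQT}, in a slightly stronger form. As in that paper, the initial velocity satisfies
\begin{equation}\label{data}
a_0(Z)=\frac1{\lambda_0}\phi\Big(\frac Z{\nu_0}\Big)+\tilde a_0(Z),\qquad \int_0^1a_0\,dZ=0,\qquad
\frac1{2\log(\lambda_0^{-1})}\le\nu_0\le\frac3{2\log(\lambda_0^{-1})}.
\end{equation}
We abbreviate $L=|\log(T-t)|$, and $f\approx g$ means that $f/g$ lies between two positive constants. In both theorems the implicit constants depend only on $\lambda_0$.

\begin{theorem}[Non-diffusive temperature, $\sigma=0$]\label{thm:0}
Let $0<\lambda_0\le10^{-7}$ and $\kappa=1/(8\lambda_0)$. Suppose that \eqref{data} holds and that
\[
c_0(0)=c_0'(0)=0,\qquad \norm{\tilde a_0}_{C^{1,3/4}([0,1])}+\norm{c_0}_{C^{1,4/5}([0,1])}\le\kappa .
\]
Then the solution of \eqref{system} with data $(a_0,c_0)$ blows up at a time $T\in(0,1)$. For all $t\in[0,T)$,
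\begin{equation}\label{concl:a}
a(t,Z)=\frac1{\lambda(t)}\Big(\phi\Big(\frac Z{\nu(t)}\Big)+\tilde a(t,Z)\Big),\qquad
\tilde a(t,0)=\partial_Z\tilde a(t,0)=0,\qquad \norm{\tilde a(t)}_{L^\infty}=O(L^{-1}),
\end{equation}
where $\lambda\approx T-t$ and $\nu\approx L^{-1}$, and more precisely
\begin{equation}\label{concl:par}
\lambda(t)=(T-t)\big(1+O(L^{-1})\big),\qquad \nu(t)^{-1}=L+2\log L+O(1).
\end{equation}
Moreover, $c=\tilde c/\lambda$ with
\[
\tilde c(t,0)=\partial_Z\tilde c(t,0)=0,\qquad \norm{\tilde c(t)}_{L^\infty}=O\big((T-t)^{4/5}\big).
\]
\end{theorem}

\begin{remark}\label{rem:decay}
If in addition $c_0\in C^2$, the proof gives $\norm{c(t)}_{L^\infty}=O(L^{-2})$, with a constant that also depends on $\norm{c_0}_{C^2}$. For the analytic data of \cite{ILQT}, the non-diffusive temperature trace therefore tends to zero. Whether it blows up was left open there.
\end{remark}

\begin{theorem}[Diffusive temperature, $\sigma=1$]\label{thm:1}
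Let $0<\lambda_0\le10^{-7}$ and $\kappa=1/(8\lambda_0)$. Suppose that \eqref{data} holds, that $c_0\in C^1([0,1])$, and that
\[
c_0(0)=c_0(1)=0,\qquad \norm{\tilde a_0}_{C^{1,3/4}([0,1])}+\norm{c_0}_{C^{0,31/32}([0,1])}\le\kappa .
\]
Then the solution of \eqref{system} with data $(a_0,c_0)$ blows up at a time $T\in(0,1)$. For all $t\in[0,T)$, the relations \eqref{concl:a} and \eqref{concl:par} hold, with $\lambda\approx T-t$ and $\nu\approx L^{-1}$. Moreover, $c=\tilde c/\lambda^2$ with
\[
\tilde c(t,0)=\tilde c(t,1)=0,\qquad \norm{\tilde c(t)}_{L^\infty}=O\big((T-t)^{1/2}L^{3/2}\big).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{ILQT}. Those theorems also assume that the data are analytic and that $\tilde a_0'(0)=0$. Their bounds for $\tilde a$ and $\tilde c$ are $L^{-2/3}$ and $(T-t)^{1/4}$ when $\sigma=0$, and $L^{-3/4}$ and $(T-t)^{3/16}L^{3/4}$ when $\sigma=1$. The rate $L^{-1}$ in \eqref{concl:a} is optimal, since \eqref{eq:bc} forces $\int_0^1\tilde a\,dZ=-\nu(1-e^{-1/\nu})$. The term $2\log L$ in \eqref{concl:par} agrees with the isothermal expansion in \cite{CIQ}.
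\end{remark}

\begin{remark}
The size of $\kappa$ matters. By \eqref{data}, the mean of $\tilde a_0$ is $-\nu_0(1-e^{-1/\nu_0})/\lambda_0$, so for very small $\kappa$ there would be no admissible data. Here $\nu_0<1/10$. Hence the constant function $\tilde a_0$ with this mean has norm less than $4\kappa/5$, and it is admissible together with all small perturbations that respect the linear constraints. The radius chosen in \cite[Section 6.1]{ILQT} is $o(1/\lambda_0)$, so it is smaller than ours when $\lambda_0$ is small.
\end{remark}

Our starting point is the integration of the Proudman--Johnson equation along characteristics, due to Sarria and Saxton \cite{SS}; see also \cite{Sar}, and \cite{Con} for an earlier formula of the same type. They observed that the reciprocal of the Jacobian solves a linear second-order equation, which becomes trivial after a change of time. Sarria and Wu \cite{SW} applied this idea to stagnation-point solutions of the Boussinesq equations, where the coupling is different and there is no diffusion. Lemma \ref{lem:ode} below is the same computation for \eqref{system}, normalized at $Z=0$. It gives
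\[
q_{\tau\tau}=I^4\,\big((\pinv c)\circ\gamma\big)\,q,\qquad I=\int_0^1\frac{dy}{q},
\]
where $\gamma(t,y)$ is the flow, $1/(Iq)$ is its Jacobian, and $\tau$ is the new time. Blowup corresponds to $\tau\to\infty$. Without the force, $q$ is affine in $\tau$ and $I\approx\tau^{-1}\log\tau$.

The difficulty is to control the force, particularly when $c$ diffuses and has no Lagrangian formula. Comparison with functions of time alone gives $|c|\lesssim I^{-2}$. This bounds the force by $\tau^{-1}\log^2\tau$, which just fails to be integrable. The new ingredient is that $I^{-3/2}Z^{1/2}$ is a supersolution of \eqref{eq:c} as long as $a$ is roughly decreasing in $Z$. Since this function is concave, the diffusion has a favorable sign, and one argument covers both values of $\sigma$. The force is then integrable, which in turn keeps $a$ roughly decreasing. The bootstrap involves a single pointwise inequality and no energy estimate. The parameters $\lambda$ and $\nu$ appear only at the end, where they are read off from $a(t,0)$ and $a_Z(t,0)$ as in \cite{CIL}.

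The paper is organized as follows. Section \ref{sec:local} recalls the reduction and proves a routine local existence lemma. Section \ref{sec:lag} derives the equation for $q$, and Section \ref{sec:boot} contains the bootstrap argument. Section \ref{sec:stab} checks the initial data, returns to the original variables, and proves both theorems.

\section{Reduction and Local Solutions}\label{sec:local}

Following \cite{ILQT}, consider a smooth solution of \eqref{PE} with $u$ odd and $\theta$ even in $X$, and with $\theta=0$ on $X=0$. Assume that $w=\sigma\theta=0$ on $Z\in\{0,1\}$. On the axis $X=0$ we have $w=\pinv a$ and $p_{XX}=p_{XX}|_{Z=0}-\pinv c$. Differentiating the equation for $u$ once in $X$, and the equation for $\theta$ twice, gives \eqref{system}; the value $p_{XX}|_{Z=0}$ is fixed by $\int_0^1a\,dZ=0$. From now on only \eqref{system} is used.

By a \emph{solution} on $[0,T)$ we mean a pair $a\in C^1([0,T)\times[0,1])$, $c\in C([0,T);C^1([0,1]))$ that satisfies \eqref{system} pointwise. When $\sigma=1$, we require $c_t$ and $c_{ZZ}$ to be continuous, and \eqref{eq:c} to hold, in $(0,T)\times(0,1)$. The next lemma is included for completeness, and only its statement is needed later.

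\begin{lemma}[Local existence and continuation]\label{lem:local}
Let $a_0,c_0\in C^1([0,1])$ satisfy \eqref{eq:bc}. Then \eqref{system} has a unique maximal solution, defined on some interval $[0,T)$. If $T<\infty$, then $a$ is unbounded on $[0,T)\times[0,1]$.
\end{lemma}

\begin{proof}
Let $R=1+2\norm{a_0'}_{L^\infty}+\norm{c_0}_{C^1}$, and let $K$ denote constants depending only on $R$. For $0<\delta\le1$, let $\mathcal B$ be the set of $\alpha\in C([0,\delta]\times[0,1])$ that have zero mean and are $R$-Lipschitz in $Z$ at each time. This set is complete in the supremum norm, and $|\alpha|\le R$ on it.

\smallskip\noindent\textbf{Step 1.} \emph{The linear problem.} For $\alpha\in\mathcal B$, let $\gamma$ be the flow of $\pinv\alpha$, so that $\gamma_y=\exp\int_0^t\alpha\circ\gamma$. Let $c$ solve \eqref{eq:c} with $\alpha$ in place of $a$, with the given initial and boundary values. If $\alpha_1,\alpha_2\in\mathcal B$ are at distance $d$, Gronwall's lemma gives $|\gamma_1-\gamma_2|+|\partial_y\gamma_1-\partial_y\gamma_2|\le K\delta d$. We also have
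\begin{equation}\label{loc:c}
|c|+|c_Z|\le K,\qquad |c_1-c_2|\le Kd .
\end{equation}
For $\sigma=0$ this follows from the formula $c\circ\gamma=c_0\gamma_y^2$. For $\sigma=1$, let $S(t)$ be the Dirichlet heat semigroup. By odd reflection, it is bounded and strongly continuous on $\{f\in C^1:f(0)=f(1)=0\}$, and $\norm{S(t)f}_{C^1}\le Ct^{-1/2}\norm f_{L^\infty}$. The linear integral equation
\[
c(t)=S(t)c_0+\int_0^tS(t-s)\big(2\alpha c-(\pinv\alpha)c_Z\big)(s)\,ds
\]
has an integrable kernel in the $C^1$ norm. Iteration therefore gives a unique solution in $C([0,\delta];C^1)$, together with \eqref{loc:c}.

\smallskip\noindent\textbf{Step 2.} \emph{The fixed point.} Define $h$, $\mu$ and $\Gamma\alpha$ by
\[
h\circ\gamma=a_0+\int_0^t(\alpha^2-\pinv c)\circ\gamma\,ds,\qquad \mu(t)=\int_0^1h\,dZ,\qquad \Gamma\alpha=h-\mu .
\]
Step 1 gives $|h_Z|\le e^{R\delta}(\norm{a_0'}_{L^\infty}+K\delta)$ and $|h_1-h_2|\le K\delta d$. Thus $\Gamma$ is a contraction of $\mathcal B$ for $\delta\le\delta(R)$. Let $a$ be its fixed point. The function $\mu=\int_0^1(h\circ\gamma)\gamma_y\,dy$ is $C^1$, and $V=a\circ\gamma$ solves
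\begin{equation}\label{loc:V}
V_t=V^2-(\pinv c)\circ\gamma-\mu',\qquad V|_{t=0}=a_0 .
\end{equation}
The datum and the force are $C^1$ in $y$, so $V$ and $a$ are $C^1$. Writing \eqref{loc:V} in the variable $Z$ and integrating over $[0,1]$, we find $\mu'=\int_0^1(2a^2-\pinv c)\,dZ$. This is \eqref{eq:a}. The function $c$ is a classical solution, by its formula if $\sigma=0$, and by interior parabolic regularity if $\sigma=1$, since the coefficients are now $C^1$. Conversely, every solution is a fixed point of $\Gamma$ on a short interval, which proves uniqueness.

\smallskip\noindent\textbf{Step 3.} \emph{Continuation.} Suppose that $T<\infty$ and that $a$ is bounded. Then $\gamma_y$ and $1/\gamma_y$ are bounded, and so is $c$, by the maximum principle. By \eqref{loc:V} we have $\partial_tV_y=2VV_y-(c\circ\gamma)\gamma_y$, so $a_Z$ is bounded. Step 1 then bounds $c_Z$ on $[0,T)$. Since $\delta$ depends only on $R$, the solution extends beyond $T$, a contradiction.
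\end{proof}

\section{Change of Variables along Characteristics}\label{sec:lag}

Let $(a,c)$ be a maximal solution, and let $\gamma$ be its flow:
\[
\gamma_t=(\pinv a)(t,\gamma),\qquad \gamma(0,y)=y .
\]
By \eqref{eq:bc}, $\gamma(t,\cdot)$ is an increasing diffeomorphism of $[0,1]$, and $\partial_t\gamma_y=(a\circ\gamma)\gamma_y$. We measure $a$ from its value at the origin, by setting
\[
m(t)=a(t,0),\qquad b(t,Z)=m(t)-a(t,Z),\qquad\text{so that}\quad m=\int_0^1b\,dZ .
\]
Finally, we introduce
\begin{equation}\label{def:q}
I=\exp\Big(-\int_0^tm\,ds\Big),\qquad q=\exp\Big(\int_0^tb\circ\gamma\,ds\Big),\qquad \tau=\int_0^tI^{-2}\,ds .
\end{equation}
The new time $\tau$ runs over an interval $[0,\tau_*)$. We regard every function of $t$ also as a function of $\tau$.

\begin{lemma}[Equation for the Jacobian]\label{lem:ode}
We have $\gamma_y=1/(Iq)$ and
\begin{equation}\label{recover}
I\gamma=\int_0^y\frac{dy'}{q},\qquad I=\int_0^1\frac{dy}{q},\qquad b\circ\gamma=\frac{q_\tau}{I^2q}.
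\end{equation}
Moreover,
\begin{equation}\label{ode}
q_{\tau\tau}=I^4\big((\pinv c)\circ\gamma\big)\,q,\qquad q(0,y)=1,\qquad q_\tau(0,y)=a_0(0)-a_0(y).
\end{equation}
\end{lemma}

\begin{proof}
Since $a=m-b$, we have $\gamma_y=1/(Iq)$. Now \eqref{recover} follows from $\gamma(t,0)=0$, $\gamma(t,1)=1$ and $q_\tau=I^2q_t$. Next, subtract \eqref{eq:a} from its value at $Z=0$. The integral term cancels, and we obtain
\[
\partial_t(b\circ\gamma)=(2mb-b^2+\pinv c)\circ\gamma .
\]
Since $q_t=(b\circ\gamma)q$, this gives $q_{tt}=2mq_t+((\pinv c)\circ\gamma)q$. Finally, $I_t=-mI$, so that $q_{\tau\tau}=I^2(I^2q_t)_t=I^4(q_{tt}-2mq_t)$.
\end{proof}

\section{Bootstrap Argument for Both Types of Temperature}\label{sec:boot}

\subsection{Definitions}
Fix constants $0<A\le B$ and a nondecreasing function $g$ on $[0,1]$ such that
\[
Ay\le g(y)\le By,\qquad\text{and put}\quad \varepsilon=10^{-5}A^3/B .
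\]

\begin{definition}[Admissible data]\label{def:adm}
Data $(a_0,c_0)$ as in Lemma \ref{lem:local} are \emph{admissible} if, for all $y\in[0,1]$,
\[
|a_0(0)-a_0(y)-g(y)|\le\tfrac14g(y),\qquad |c_0(y)|\le\varepsilon y^{1/2}.
\]
\end{definition}

\begin{definition}[Trapped solutions]
A solution with admissible data is \emph{trapped} on $[0,\tau_1]$ if
\begin{equation}\label{trap}
|q_\tau-g|\le\tfrac13g\qquad\text{on }[0,\tau_1]\times[0,1].
\end{equation}
\end{definition}

Integrating \eqref{trap}, we see that a trapped solution satisfies $q\ge1$ and
\begin{equation}\label{q:bounds}
\tfrac23(1+\tau g)\le q\le\tfrac43(1+\tau g),\qquad
\frac12\,\frac g{1+\tau g}\le\frac{q_\tau}q\le2\,\frac g{1+\tau g}.
\end{equation}

\subsection{Estimate on the Temperature}

\begin{lemma}[Barrier]\label{lem:barrier}
If the solution is trapped on $[0,\tau_1]$, then $|c|\le\varepsilon I^{-3/2}Z^{1/2}$ on that interval.
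\end{lemma}

\begin{proof}
The function $g/(1+\tau g)$ is nondecreasing in $y$. By \eqref{recover} and \eqref{q:bounds}, it follows that
\[
0\le b(t,Z')\le4b(t,Z)\quad\text{for }Z'\le Z,\qquad\text{and hence}\qquad \pinv b\le4Zb .
\]
Let $\Phi=\varepsilon I^{-3/2}Z^{1/2}$, and let $\mathcal L=\partial_t+(\pinv a)\partial_Z-2a-\sigma\partial_Z^2$, so that $\mathcal Lc=0$. Since $\Phi_t=\frac32m\Phi$ and $a=m-b$, for $Z>0$ we have
\[
\frac{\mathcal L\Phi}{\Phi}=\frac32m+\frac{mZ-\pinv b}{2Z}-2(m-b)+\frac\sigma{4Z^2}
=2b-\frac{\pinv b}{2Z}+\frac\sigma{4Z^2}\ge0 .
\]
Thus $\mathcal L(\Phi\pm c)\ge0$, and $\Phi\pm c\ge0$ at $t=0$. If $\sigma=0$, integration along characteristics gives $\Phi\pm c\ge0$ for $Z>0$, and then for $Z=0$ by continuity. If $\sigma=1$, we also have $\Phi\pm c\ge0$ at $Z=0$ and $Z=1$. The functions $\Phi\pm c$ are continuous up to the boundary and the coefficients of $\mathcal L$ are bounded, so the weak maximum principle gives the same conclusion.
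\end{proof}

\subsection{Estimate on the Force}

\begin{lemma}[Integrability of the force]\label{lem:force}
If the solution is trapped on $[0,\tau_1]$, then on that interval
\begin{equation}\label{force}
I\le9(1+A\tau)^{-5/6},\qquad |q_{\tau\tau}|\le\frac{A^2}{400}\,y^{5/4}(1+A\tau)^{-13/12}.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=1+A\tau y$. By \eqref{q:bounds}, $\frac23r\le q\le\frac{4B}{3A}r$. For $y'\le y$, the number $1+A\tau y'$ is at least $1$ and at least $ry'/y$, so it is at least $(ry'/y)^{5/6}$. Hence
\[
I\gamma=\int_0^y\frac{dy'}q\le\frac32\,r^{-5/6}\int_0^y\Big(\frac y{y'}\Big)^{5/6}dy'=9\,y\,r^{-5/6}.
\]
At $y=1$ this is the bound on $I$. Lemma \ref{lem:barrier} gives $|\pinv c|\le\frac23\varepsilon I^{-3/2}Z^{3/2}$. Inserting this in \eqref{ode}, we get
\[
|q_{\tau\tau}|\le\frac23\,\varepsilon\,I\,(I\gamma)^{3/2}\,q\le216\,\varepsilon\,\frac BA\,(1+A\tau)^{-5/6}\,y^{3/2}\,r^{-1/4}.
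\]
To conclude, use $r\ge(1+A\tau)y$ and $216\,\varepsilon B/A\le A^2/400$.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:boot}
For admissible data, $\tau_*=\infty$ and the solution is trapped on $[0,\infty)$. Its maximal time of existence is
\[
T=\int_0^\infty I^2\,d\tau\le\frac{122}A .
\]
\end{proposition}

\begin{proof}
Let $D(\tau)=\sup_{0<y\le1}|q_\tau-g|/g$, so that $D(0)\le\frac14$. On compact subintervals of $[0,\tau_*)$, equation \eqref{ode} bounds $|q_{\tau\tau}|$ by a constant times $y$. Since $g\ge Ay$, the function $D$ is continuous. As long as $D\le\frac13$, integrating \eqref{force} gives
\begin{equation}\label{qtau}
|q_\tau(\tau,y)-q_\tau(0,y)|\le\tfrac3{100}Ay^{5/4},
\end{equation}
so that $D\le\frac14+\frac3{100}<\frac13$. By continuity, the solution is trapped on $[0,\tau_*)$.

Since $dt=I^2d\tau$, the first bound in \eqref{force} gives $T=\int_0^{\tau_*}I^2\,d\tau\le122/A$. Suppose that $\tau_*<\infty$. Then $q$ is bounded by \eqref{q:bounds}, so $1/I$ and $b$ are bounded by \eqref{recover}. Hence $a=\int_0^1b\,dZ-b$ is bounded, which contradicts Lemma \ref{lem:local}.
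\end{proof}

\section{Stability of the Blowup}\label{sec:stab}

\subsection{Admissibility of the Initial Data}

\begin{lemma}\label{lem:data}
The data of Theorems \ref{thm:0} and \ref{thm:1} are admissible, with
\[
g(y)=\frac{1-e^{-y/\nu_0}}{\lambda_0},\qquad A=\frac1{2\lambda_0},\qquad B=\frac1{\lambda_0\nu_0}.
\]
\end{lemma}

\begin{proof}
The function $g$ is increasing and concave, with $g(0)=0$, $g'(0)=B$ and $g(1)\ge A$. Hence $Ay\le g\le By$. Since $\kappa=A/4$,
\[
|a_0(0)-a_0(y)-g(y)|=|\tilde a_0(0)-\tilde a_0(y)|\le\kappa y\le\tfrac14g(y).
\]
In both theorems $c_0(0)=0$, so $|c_0(y)|\le\kappa y^{1/2}$. Finally, for $\lambda_0\le10^{-7}$,
\[
\frac\varepsilon\kappa=10^{-5}\,\frac{\nu_0}{\lambda_0}\ge\frac{10^{-5}}{2\lambda_0\log(\lambda_0^{-1})}\ge1 .\qedhere
\]
\end{proof}

\subsection{Return to the Original Variables}

Consider admissible data with $a_0\in C^{1,1/4}$, and put
\[
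k=-a_0'(0)\in\big[\tfrac34A,\tfrac54B\big],\qquad \ell=k\tau I .
\]
In the next lemma, the implicit constants depend only on $A$, $B$ and $\norm{a_0}_{C^{1,1/4}}$.

\begin{lemma}[The profile]\label{lem:profile}
For all $t\in[0,T)$ we have $a_Z(t,0)=-k/I$. As $\tau\to\infty$, uniformly in $Z\in[0,1]$,
\begin{equation}\label{profile}
\ell=\log\tau+O(1),\qquad \tau I^2\,a(t,Z)=e^{-\ell Z}-\frac1\ell+O(\tau^{-1/12}).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The flow.} By \eqref{qtau} and Taylor's formula for $a_0$, for all $\tau\ge0$,
\[
q_\tau=ky+O(y^{5/4}),\qquad q=1+k\tau y+O(\tau y^{5/4}).
\]
As $y\to0$ we have $\gamma/y\to1/I$, so the last identity in \eqref{recover} gives $b_Z(t,0)=k/I$. This is the first claim.

Both $q$ and $1+k\tau y$ are comparable to $1+\tau y$. Therefore
\begin{equation}\label{diff}
\Big|\frac1q-\frac1{1+k\tau y}\Big|\lesssim\frac{\tau y^{5/4}}{(1+\tau y)^2}\le\min\big(\tau^{-1}y^{-3/4},\,\tau^{-1/4}\big).
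\end{equation}
Integrating the first of these bounds in $y$ and using \eqref{recover}, we obtain
\[
\ell\gamma=\log(1+k\tau y)+O(y^{1/4}).
\]
At $y=1$ this is the expansion of $\ell$. We now exponentiate, and use $y^{1/4}/(1+\tau y)\le\tau^{-1/4}$ and the second bound in \eqref{diff}:
\begin{equation}\label{exp}
e^{-\ell\gamma}=\frac{1+O(y^{1/4})}{1+k\tau y}=\frac1q+O(\tau^{-1/4}).
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The velocity.} Since $\partial_\tau(q-\tau q_\tau)=-\tau q_{\tau\tau}$, estimate \eqref{force} gives
\[
q-\tau q_\tau=1+O(\tau^{11/12}y)=1+O(\tau^{-1/12}q).
\]
Together with \eqref{recover} and \eqref{exp}, this yields
\[
\tau I^2\,b\circ\gamma=\frac{\tau q_\tau}q=1-\frac1q+O(\tau^{-1/12})=1-e^{-\ell\gamma}+O(\tau^{-1/12}).
\]
Since $\gamma(t,\cdot)$ is onto, $\tau I^2b(t,Z)=1-e^{-\ell Z}+O(\tau^{-1/12})$ for all $Z\in[0,1]$. Now \eqref{profile} follows from $a=\int_0^1b\,dZ-b$ and $e^{-\ell}=O(1/\tau)$.
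\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:0} and \ref{thm:1}]
By Lemma \ref{lem:data}, Proposition \ref{prop:boot} and Lemma \ref{lem:profile} apply, with constants depending only on $\lambda_0$. In particular, $T\le244\lambda_0<1$.

\smallskip\noindent\textbf{Step 1.} \emph{The decomposition.} By \eqref{recover} and \eqref{trap},
\[
m=\int_0^1b\,dZ=I^{-3}\int_0^1\frac{q_\tau}{q^2}\,dy>0 .
\]
We may therefore define
\[
\lambda=\frac1m,\qquad \nu=\frac{mI}k,\qquad \tilde a=\lambda a-\phi(Z/\nu),\qquad \tilde c=\lambda^{1+\sigma}c .
\]
Since $a(t,0)=m$ and $a_Z(t,0)=-k/I$, we have $\tilde a(t,0)=\partial_Z\tilde a(t,0)=0$. On a bounded interval of $\tau$, the bounds \eqref{q:bounds} show that $I$, $\lambda$, $\nu$, $T-t$ and $L$ are comparable to $1$ and that $a$ is bounded. So is $c$, by Lemma \ref{lem:barrier}. It thus suffices to prove the stated estimates for large $\tau$.

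\smallskip\noindent\textbf{Step 2.} \emph{The velocity.} Taking $Z=0$ in \eqref{profile} gives
\[
\lambda=\tau I^2\big(1+O(\ell^{-1})\big),\qquad \frac1\nu=\frac{k\lambda}I=\ell+O(1).
\]
Hence $\lambda a=e^{-\ell Z}+O(\ell^{-1})$. By the mean value theorem, $|e^{-\ell Z}-e^{-Z/\nu}|\lesssim Ze^{-\ell Z/2}\lesssim\ell^{-1}$. Thus $\norm{\tilde a}_{L^\infty}=O(\ell^{-1})$. Next, $I=(\log\tau+O(1))/(k\tau)$, so that
\[
T-t=\int_\tau^\infty I^2\,d\tau'=\frac{\log^2\tau+O(\log\tau)}{k^2\tau}=\tau I^2\big(1+O(\ell^{-1})\big).
\]
Taking logarithms gives $L=\log\tau-2\log\log\tau+O(1)$, and hence $\ell=L+2\log L+O(1)$. This proves \eqref{concl:a} and \eqref{concl:par}. In particular, $a(t,0)=1/\lambda\to\infty$ as $t\to T$. We have also found that
\begin{equation}\label{scales}
\tau\approx\frac{L^2}{T-t},\qquad \frac1I\approx\frac L{T-t}.
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{The diffusive temperature.} Let $\sigma=1$. The boundary values of $\tilde c$ vanish by \eqref{eq:bc}. Lemma \ref{lem:barrier} and \eqref{scales} give
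\[
\norm{\tilde c}_{L^\infty}\le\varepsilon\lambda^2I^{-3/2}\lesssim(T-t)^{1/2}L^{3/2}.
\]

\smallskip\noindent\textbf{Step 4.} \emph{The non-diffusive temperature.} Let $\sigma=0$. Then $c\circ\gamma=c_0\gamma_y^2=c_0/(Iq)^2$, and $|c_0(y)|\lesssim y^\beta$ with $\beta=9/5$. Since $\beta>1$, both $c$ and $c_Z$ vanish at $Z=0$. Since $\beta\le2$, \eqref{scales} gives
\[
|c\circ\gamma|\lesssim\frac{y^\beta}{I^2(1+\tau y)^2}\le\frac1{I^2\tau^\beta}\approx(T-t)^{\beta-2}L^{2-2\beta}.
\]
Multiplying by $\lambda$, we obtain $\norm{\tilde c}_{L^\infty}=O((T-t)^{4/5})$. If $c_0\in C^2$ we may take $\beta=2$, which also proves Remark \ref{rem:decay}.
\end{proof}

\end{document}
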